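# Estimating a shared column space from block-wise sketches at the minimax risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $K$ matrices of size $M\times N$ share an $r$-dimensional column space and that each is seen through $L$ noisy Gaussian measurements. We determine how well this space can be estimated for every spectrum and every noise level, including the case where $L$ is too small to reconstruct any of the matrices. The minimax rate is that of principal component analysis with all entries observed in white noise, whose variance $\nu$ solves one scalar equation. Up to a factor $1+\epsilon$ and an additive constant in $L$, a polynomial-time estimator attains this rate whenever the signal is spread over the blocks. It loses no logarithmic factor and no power of the condition number. For Gaussian columns in a large-sample regime, one further step attains the exact leading constant. The variance $\nu$ can be smaller than the noise level in earlier bounds by an arbitrary factor, and without noise it vanishes exactly when $L\ge rN$.

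## I. Introduction

Let $X_1,\dots,X_K\in\mathbb R^{M\times N}$ be matrices whose concatenation $X=[X_1\ \cdots\ X_K]$ has a known rank $r$. Each block is observed through its own sketch
$$y_{l,k}=\langle B_{l,k},X_k\rangle+w_{l,k},\qquad l\in[L],\ k\in[K].\tag{1}$$
The entries of the $B_{l,k}$ are $\mathcal N(0,1)$, the $w_{l,k}$ are $\mathcal N(0,\sigma^2)$, and all are independent. Our goal is to estimate the column space of $X$. The error of an $r$-dimensional estimate is measured by its principal angles $\theta_1\le\dots\le\theta_r$ with that space.

Gigi et al. [2] used this model for remote sensing. For $N=1$ it is the standard model of multi-task representation learning [3], [4] and of compressive principal component analysis (PCA) [10]. Srinivasa, Kim and Lee [1] asked how much is gained by processing the blocks jointly. Their convex program is analyzed for $L\gtrsim rN(N+M/K)(\ln K)^3$, its error bound does not vanish with the noise, and its estimate of the column space is studied numerically. The column space is the source of the gain, and it remains estimable when $L<rN$. Its optimal estimation rate has repeatedly been posed as an open problem; see [4], [5].

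The difficulty is that the unknown coefficients of each block act as additional noise. A strong direction can be learned and cancelled, at the price of $N$ measurements per block, while a weak direction remains as interference. We show that one number describes the best trade-off. Let $\lambda_1\ge\dots\ge\lambda_r>0$ be the nonzero eigenvalues of $XX^*/(NK)$. For $x>0$, define the *effective noise* $\nu(x)$ as the positive solution of
$$\frac{\sigma^2}{\nu}+N\sum_{j=1}^r\frac{\lambda_j}{\lambda_j+\nu}=x,\tag{2}$$
with $\nu(x)=0$ if $\sigma=0$ and $x\ge rN$. Define also
$$\rho_j(\nu)=\frac{M}{NK}\cdot\frac{\nu(\nu+\lambda_j)}{\lambda_j^2}.\tag{3}$$
This is the classical squared error of PCA in direction $j$ when *every* entry of $X$ is observed in white noise of variance $\nu$ [13].

A direction carried by a single block cannot benefit from the other blocks. We therefore call $X$ *$(\epsilon,\delta)$-spread* if
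$$\sum_{k\in S}X_kX_k^*\preceq\epsilon XX^*\qquad\text{whenever }|S|\le\delta K.$$
This is a directional form of the low-spikiness condition of [1] and a block version of subspace regularity [14]. It does not restrict the spectrum.

Our estimator computes a pilot estimate of $X$ by a log-determinant descent, debiases it twice on a few held-out measurements, and takes leading eigenvectors. It is specified in Sections III and IV, and it uses neither $\sigma$ nor the $\lambda_j$.

**Theorem 1.** *Fix $\epsilon\in(0,1/100]$ and $\delta,\zeta\in(0,1)$. There is $C=C(\epsilon,\delta,\zeta)$ with the following property. Suppose that $X$ is $(\epsilon,\delta)$-spread and*
$$L\ge C,\qquad K\ge CM\Big(\frac rL\wedge\frac1N\Big).\tag{4}$$
*Given a tolerance $\eta\in(0,1)$, put $\bar\nu=\nu((1-20\epsilon)L)\vee\eta\lambda_1$. With probability at least $1-\zeta$, the estimator runs in time polynomial in $M,N,K,L,\ln(1/\eta)$ and satisfies*
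$$\sin^2\theta_j\le C\rho_j(\bar\nu)\qquad\text{for all }j\in[r].$$

The lower bound holds in the *Gaussian model*, where the columns of $X$ are independent $\mathcal N(0,\Sigma)$ vectors and $\Sigma$ has rank $r$. In this model the $\lambda_j$ denote the eigenvalues of $\Sigma$, and the target is its range. Such an $X$ is spread with high probability when $NK/r$ is large (Appendix A).

**Theorem 2.** *There is a numerical constant $c>0$ such that the following holds in the Gaussian model, for every spectrum, every $\sigma\ge0$, every $L\ge1$ and every estimator.*

*(a) If $r\le M/4$, then for some $\Sigma$ with the given eigenvalues, with probability at least $1/2$,*
$$\sin^2\theta_r\ge c\big(1\wedge\rho_r(\nu(L+4))\big),\qquad \sum_j\sin^2\theta_j\ge c\sum_j\big(1\wedge\rho_j(\nu(L+4))\big).$$

*(b) If $r\le cM$ and $KL\le rM/4$, then for some $\Sigma$ with eigenvalues in $[\lambda_j/2,2\lambda_j]$ we have $\sin^2\theta_r\ge c$ with probability at least $1/2$.*

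*For $N=1$, part (a) holds for every nonadaptive linear sketch with $L$ measurements per column, provided that $\nu$ is computed with $\sigma=0$.*

Part (b) shows that the condition on $K$ in (4) is necessary up to a constant. Hence any small error that some estimator can guarantee from $L$ measurements of $K$ blocks is reached in polynomial time from $(1+O(\epsilon))L+C$ measurements of $CK$ blocks.

The comparison with PCA also gives the correct constant. Since the pilot fails with small probability, we use the trimmed risk
$$\mathcal R=\inf\Big\{\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_j\sin^2\theta_j\Big]:\ \mathbb P(\mathcal E)\ge1-\epsilon^2/32\Big\}.$$

**Theorem 3.** *For every $\epsilon\in(0,1/2)$ there is $c>0$ with the following property. In the Gaussian model, put $\nu_+=\nu((1-\epsilon)L)$ and $\nu_-=\nu((1+\epsilon)L)$. Suppose that*
$$1/c\le L\le M,\qquad r\le cM,\qquad rM\le cKL,\qquad 0<\rho_r(\nu_+)\le c.$$
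*Then, with the supremum taken over all $\Sigma$ with the given eigenvalues,*
$$(1-\epsilon)\sum_j\rho_j(\nu_-)\ \le\ \inf_{\text{estimators}}\ \sup_\Sigma\ \mathcal R\ \le\ (1+\epsilon)\sum_j\rho_j(\nu_+).$$
*The upper bound is attained in polynomial time, given $\sigma$ and a tolerance $\eta\le\nu_+/\lambda_1$, without knowledge of the spectrum.*

To interpret these results, note that bounds for moment methods charge the whole signal energy as noise. Their noise level is
$$\nu_0=\Big(\sigma^2+N\sum_j\lambda_j\Big)\Big/L\ \ge\ \nu(L).$$
The two levels are comparable at bounded signal-to-noise ratio, but not in general.

- If $L>rN$, then $\sigma^2/L\le\nu(L)\le\sigma^2/(L-rN)$, however strong or ill-conditioned the signal is. For $\sigma=0$, Theorem 1 gives geometric convergence to the exact column space once $L\ge(1+O(\epsilon))rN$ and (4) holds. The blocks then follow by least squares.
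- If $\sigma=0$, the spectrum is flat and $L<rN$, then $\rho_j(\nu(L))=Mr(rN-L)/(KL^2)$. The two sides of Theorem 3 agree as $\epsilon\to0$ whenever $L/(rN)$ stays away from one.
- If $\sigma=0$, $N=1$, $r\ge2L$ and $\lambda_j=j^{-\beta}$ with $\beta>1$, then $\nu(L)\asymp L^{-\beta}$ while $\nu_0\asymp L^{-1}$. For $j\ge L$, this lowers $\rho_j$ by a factor of order $L^{2\beta-2}$.

**Related prior results:** Moment estimators were analyzed in [2]–[4], [10]. For $N=1$, bounded columns and $\sigma\asymp1$, Niu et al. [4] proved the lower bound $1\wedge\rho_r(1/L)$ and matched it up to logarithms for bounded condition number. Cai, Chakraborty and Kpotufe [5] removed the condition number. Their bounds match when $L\gtrsim M$, and match up to logarithms when $L\gtrsim r$. They also noted the analogy with matrix denoising. Both works concern the regime $\nu\asymp\nu_0$, where they allow more general designs than we do and need no spread condition.

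The iterative methods of [7], [8] have errors that vanish with $\sigma$. They require $L$ to exceed $r$ by constant and logarithmic factors, and $KL\gtrsim r^2M$ times a power of the condition number. The analysis of [9] assumes $L\gtrsim M$. Closest to our work at high signal-to-noise ratio is [6]. It treats Gaussian tasks whose covariance is a multiple of a projector, computes the Fisher information, and finds the order of the minimax risk for bounded $L$. A lower bound for nonadaptive schemes with two measurements appears in [11]. To our knowledge, neither the rate for a general spectrum and noise level nor a polynomial-time estimator attaining it was known.

Several of our tools have precedents. Equation (2) is the effective-interference equation of Tse and Hanly [15]. The pilot combines log-determinant surrogates for rank [16], [17] with rank-one updates in the manner of Khachiyan [18]. Two independent replicas are used in [4], [10], and debiasing by Stein's formula in [19]. The lower bound follows Wahl's idea of integrating by parts on the orthogonal group [12]. The last step in Theorem 3 is a one-step estimator in the sense of Le Cam.

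Section II fixes notation. Section III constructs the pilot, Section IV proves Theorem 1, and Section V concludes. The Appendix contains the remaining proofs.

## II. Notation

The adjoint of $A$ is $A^*$, and $\|A\|$ and $\|A\|_{\rm F}$ are its spectral and Frobenius norms. Its $j$th largest singular value is $s_j(A)$. We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $P^\perp=I-P$ for a projector $P$, and $n=NK$. The $k$th block of $W\in\mathbb R^{M\times n}$ is $W_k$. For $A\succeq0$ let $\operatorname{df}(A)=\operatorname{tr}(A(I+A)^{-1})$.

In the proof of Theorem 1, the symbol $\lesssim$ hides constants that depend only on $\epsilon,\delta,\zeta$. Running time counts operations on real numbers. Singular value decompositions and the solution of a monotone scalar equation are treated as exact.

## III. Pilot estimate

Set
$$m=\lfloor\epsilon L\rfloor,\quad L_0=L-3m,\quad s=r\wedge\Big\lfloor\frac{(1-16\epsilon)L}{N}\Big\rfloor,\quad d=(1+6\epsilon)s,\quad \kappa=\frac{\epsilon^2L}{2}.$$
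By (4) we may assume $m\ge3$. Three batches of $m$ measurements per block are held out. The others define maps $\mathcal B_k:\mathbb R^{M\times N}\to\mathbb R^{L_0}$, their direct sum $\mathcal B$, and a data vector $y$.

For an $M\times M$ matrix $A\succeq0$, acting by left multiplication, put
$$R_A=(\kappa I+\mathcal BA\mathcal B^*)^{-1},\qquad Q(A)=y^*R_Ay,\qquad Z_A=\mathcal B^*R_Ay.$$
Let $Q_0=\eta Q(0)/(MN)$ and $\mu=\frac\epsilon3(1\wedge\kappa/\|\mathcal B\|^2)$. If $s=0$, return $\widehat X=0$. Otherwise start from $A=0$ and repeat the following steps.

1. If $Q(A)\le Q_0$ or $\|(I+A)^{1/2}Z_A\|^2\le(1+\epsilon)Q(A)/d$, return $\widehat X=AZ_A$.
2. Let $u$ be a leading left singular vector of $(I+A)^{1/2}Z_A$ and let $v=(I+A)^{1/2}u$. Replace $A$ by $A+\mu vv^*$.
3. If $\operatorname{df}(A)>d$, multiply $A$ by the scalar that makes $\operatorname{df}(A)=d$.

The next two lemmas are proved in Appendices B and C.

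**Lemma 1.** *The iteration stops after at most $1+2d\ln(MN/\eta)/(\mu\epsilon)$ updates.*

Let $X^\circ$ be the projection of $X$ onto its $s$ leading left singular vectors. Given $A$, write
$$p_k=\|(I+A)^{-1/2}X_k^\circ\|_{\rm F}^2,\qquad p=\sum_kp_k.$$
The following inequality is uniform in $A$, so all iterations can use the same measurements.

**Lemma 2.** *Assume (4) and $s\ge1$. With probability at least $1-\zeta/10$, the following holds for all $A\succeq0$ with $\operatorname{df}(A)\le d$ and all $W\in\mathbb R^{M\times n}$. The matrix $H=X^\circ-A^{1/2}W$ satisfies*
$$\|W_k\|_{\rm F}^2+\kappa^{-1}\|\mathcal B_kH_k\|_2^2\ \ge\ p_k+\epsilon\|H_k\|_{\rm F}^2-\epsilon p/K\tag{5}$$
*for all but at most $\delta K/8$ indices $k$.*

**Lemma 3.** *Under the hypotheses of Theorem 1, the following holds with probability at least $1-\zeta/2$. The pilot is computed in polynomial time, $Q_0\lesssim KL\bar\nu$, and*
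$$v_k:=\sigma^2+\|X_k-\widehat X_k\|_{\rm F}^2\lesssim L\bar\nu$$
*for all but at most $\delta K/4$ indices $k$.*

*Proof.* By (2), at most $(1+\epsilon)(1-20\epsilon)L/N$ eigenvalues exceed $\bar\nu/\epsilon$. Hence $\lambda_j\le\bar\nu/\epsilon$ for $j>s$, and
$$\sigma^2+\frac{\|X-X^\circ\|_{\rm F}^2}{K}=\sigma^2+N\sum_{j>s}\lambda_j\le\sigma^2+\Big(1+\frac1\epsilon\Big)N\sum_j\frac{\lambda_j\bar\nu}{\lambda_j+\bar\nu}\lesssim L\bar\nu.\tag{6}$$
Put $q=\|y-\mathcal BX^\circ\|_2^2/\kappa$. By Markov's inequality, with probability at least $1-3\zeta/10$,
$$q\lesssim KL\bar\nu,\qquad Q_0\lesssim K(\sigma^2+\eta\lambda_1)\lesssim KL\bar\nu,\qquad \|\mathcal B\|^2\lesssim KLMN.$$
Lemma 1 then bounds the running time. If $s=0$, the bound on $v_k$ follows from (6) by counting.

Let $s\ge1$, and let $A$, $Q=Q(A)$ and $Z=Z_A$ be the final values. For $W=A^{1/2}Z$ we have $H=X^\circ-\widehat X$ and
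$$Q=\|W\|_{\rm F}^2+\|y-\mathcal B\widehat X\|_2^2/\kappa.$$
Let $\mathcal G$ be the set of indices satisfying (5). The spread condition gives $\sum_{k\notin\mathcal G}p_k\le\epsilon p$. Summing (5) over $\mathcal G$ and using the triangle inequality yields
$$(1-2\epsilon)p+\epsilon\sum_{k\in\mathcal G}\|H_k\|_{\rm F}^2\le(\sqrt Q+\sqrt q)^2.\tag{7}$$

Suppose that $Q>Q_0$, so that the second stopping rule applies. Since $X^\circ$ has rank $s$ and $R_A\preceq I/\kappa$,
$$Q=\langle Z,X^\circ\rangle+y^*R_A(y-\mathcal BX^\circ)\le\sqrt{(1+\epsilon)Q/d}\,\sqrt{sp}+\sqrt{Qq}.$$
We have $(1+\epsilon)s/d\le(1-2\epsilon)(1-\epsilon)^2$. Inserting (7) therefore gives
$$\sqrt Q\le(1-\epsilon)(\sqrt Q+\sqrt q)+\sqrt q,$$
so $Q\le4q/\epsilon^2$. Under either stopping rule, $Q\lesssim KL\bar\nu$. Now (6) and (7) give $\sum_{k\in\mathcal G}v_k\lesssim KL\bar\nu$, and the claim follows by counting. ∎

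## IV. Proof of Theorem 1

The pilot is biased, and it may be arbitrarily wrong on a few blocks. We correct both defects with the held-out batches $(\mathcal B_k^{(i)},y_k^{(i)})$, $i=1,2,3$. Let $z_k^{(i)}=y_k^{(i)}-\mathcal B_k^{(i)}\widehat X_k$. Let $t_0$ be the smallest number exceeded by at most $\delta K/2$ of the values $\|z_k^{(1)}\|_2^2/m$, and set
$$t=\frac{240}{\epsilon\delta\zeta}\Big(t_0+\frac{Q_0}K\Big).$$
From the second batch form
$$\omega_k=\frac{\|z_k^{(2)}\|_2^2}{mt},\quad \psi_k=\frac1{1+\omega_k},\quad \alpha_k=\psi_k-\frac{2\omega_k\psi_k^2}{m},\quad \widetilde X_k=\alpha_k\widehat X_k+\frac{\psi_k}m\mathcal B_k^{(2)*}z_k^{(2)}.\tag{8}$$
The weight $\psi_k$ damps inaccurate blocks. The choice of $\alpha_k$ makes the mean of $\widetilde X_k$ an exact multiple of $X_k$.

Define $\omega_k',\alpha_k',\widetilde X_k'$ in the same way from the third batch. The estimate is the span of the eigenvectors belonging to the $r$ largest eigenvalues of
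$$\widehat S=\frac1{2n}\big(\widetilde X\widetilde X'^*+\widetilde X'\widetilde X^*\big).$$
Put $a=\sqrt{M\bar\nu/n}$ and $b=\bar\nu\sqrt{M/n}+a^2$. The next lemma is proved in Appendix D.

**Lemma 4.** *With probability at least $1-\zeta$, the conclusions of Lemma 3 hold and $\widehat S=YY^*+\Delta$, where $Y=Y_0+F\in\mathbb R^{M\times r}$ and*
$$(1-2\epsilon)\frac{XX^*}n\preceq Y_0Y_0^*\preceq\frac{XX^*}n,\qquad\|F\|\lesssim a,\qquad\|\Delta\|\lesssim b.$$

Let $P$ and $\widehat P$ project onto the true and estimated spaces. By Weyl's inequality, all but the $r$ largest eigenvalues of $\widehat S$ lie in $[-\|\Delta\|,\|\Delta\|]$. Therefore
$$\|\widehat P^\perp YY^*\|\le2\|\Delta\|.\tag{9}$$
Fix $j$. We may assume that $\rho_j(\bar\nu)$ is below a small constant, since otherwise the claim is trivial. Then
$$a^2/\lambda_j+b^2/\lambda_j^2\lesssim\rho_j(\bar\nu),\qquad s_j(Y)\ge\sqrt{\lambda_j}/2.\tag{10}$$

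A unit vector $x$ in the span of the $j$ leading left singular vectors of $Y$ can be written as $x=Yg=YY^*g'$, with $\|g\|_2\le2/\sqrt{\lambda_j}$ and $\|g'\|_2\le4/\lambda_j$. Since $P^\perp Y_0=0$,
$$\|P^\perp x\|_2\le2\|F\|/\sqrt{\lambda_j}\le\tfrac12,\qquad\|\widehat P^\perp x\|_2\le8\|\Delta\|/\lambda_j.$$
The vectors $Px$ thus span a $j$-dimensional subspace of the column space on which $\widehat P^\perp$ has norm $\lesssim\sqrt{\rho_j(\bar\nu)}$. The Courant–Fischer theorem gives $\sin^2\theta_j\lesssim\rho_j(\bar\nu)$. ∎

## V. Conclusion

For estimating a shared column space, $L$ Gaussian measurements per block are worth as much as a full observation in white noise of variance $\nu(L)$, and the corresponding risk is attainable in polynomial time. Our upper and lower bounds evaluate $\nu$ at slightly different arguments. They therefore leave a gap where $\nu$ changes abruptly, for instance within $O(\epsilon L)$ of $L=rN$ at high signal-to-noise ratio. The upper bounds also require $L$ to exceed a constant, and the constants are not optimized for practice. Closing these gaps and treating structured sketches remain open.

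## Appendix

### A. Gaussian inequalities

We use the following standard facts [20], [21].

**(G1)** A $1$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $u$ in a given direction with probability at most $e^{-u^2/2}$. The expected maximum of $T$ such functions exceeds their largest mean by at most $\sqrt{2\ln T}$.

**(G2)** Let $G$ be an $M\times n$ standard Gaussian matrix. Then $\mathbb E\|GW\|\le\sqrt M\|W\|+\|W\|_{\rm F}$ for fixed $W$, and $\mathbb E\,s_M(G)\ge\sqrt n-\sqrt M$ if $n\ge M$. With (G1) this gives $\mathbb E\|GW\|^2\lesssim M\|W\|^2+\|W\|_{\rm F}^2$. By Jensen's inequality, the last bound holds for every centered Gaussian $G$ whose covariance is at most the identity.

**(G3)** (Gordon) Let $\xi_{x,u}$ and $\xi'_{x,u}$ be continuous centered Gaussian processes on a product of compact sets. Suppose that $\mathbb E(\xi_{x,u}-\xi_{x',u'})^2\le\mathbb E(\xi'_{x,u}-\xi'_{x',u'})^2$, with equality when $x=x'$. Then $\mathbb E\min_x\max_u\xi_{x,u}\ge\mathbb E\min_x\max_u\xi'_{x,u}$.

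In the Gaussian model, $X$ is a fixed injective linear image of an $r\times n$ standard Gaussian matrix $G$. Let $G_S$ collect its blocks in $S$. There are at most $(e/\delta)^{\delta K}$ sets with $|S|\le\delta K$. By (G1) and (G2), with probability at least $1-3e^{-u^2/2}$, all these sets satisfy
$$\|G_S\|\le\sqrt r+\sqrt{\delta n}+\sqrt{2\delta K\ln(e/\delta)}+u,$$
and the singular values of $G$ are within $\sqrt r+u$ of $\sqrt n$. Hence there is $\delta=\delta(\epsilon)$ such that $X$ is $(\epsilon,\delta)$-spread with probability tending to one as $n/r\to\infty$. In the same limit, $XX^*/n=(1+o(1))\Sigma$ in the semidefinite order.

### B. Proof of Lemma 1

Consider the potential $\mathcal L(A)=\ln\det(I+A)+d\ln Q(A)$. Step 2 increases its first term by $\ln(1+\mu)\le\mu$. Since $vv^*\preceq I+A$, the matrix
$$E=\mu R_A^{1/2}\mathcal Bvv^*\mathcal B^*R_A^{1/2}$$
satisfies $0\preceq E\preceq(\epsilon/3)I$. Thus $(I+E)^{-1}\preceq I-E/(1+\epsilon/3)$. As the iteration did not stop, $\|Z_A^*v\|_2^2>(1+\epsilon)Q(A)/d$, and so
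$$Q(A+\mu vv^*)\le Q(A)-\frac{\mu\|Z_A^*v\|_2^2}{1+\epsilon/3}\le Q(A)\Big(1-\frac{\mu(1+\epsilon/2)}d\Big).$$
Step 2 therefore lowers $\mathcal L$ by at least $\mu\epsilon/2$.

Suppose that Step 3 multiplies $A$ by $c<1$. The first term falls by $\int_c^1\operatorname{df}(xA)\,dx/x\ge d\ln(1/c)$. The second rises by at most $d\ln(1/c)$, because $R_{cA}\preceq R_A/c$. After $T$ updates we thus have
$$d\ln Q(A)\le\mathcal L(A)\le d\ln Q(0)-T\mu\epsilon/2.$$
This forces $Q(A)\le Q_0$ within the stated number of updates. ∎

### C. Proof of Lemma 2

Put $D=A(I+A)^{-1}$, $H^0=(I+A)^{-1}X^\circ$ and $T=(I+A)^{1/2}(W-A^{1/2}H^0)$. Direct expansion gives
$$H=H^0-D^{1/2}T,\qquad\|W_k\|_{\rm F}^2+\|H_k\|_{\rm F}^2=p_k+\|T_k\|_{\rm F}^2,\qquad\|H^0\|_{\rm F}^2\le p.$$
If (5) fails at $k$, then
$$(1+\epsilon)\|H_k\|_{\rm F}^2>\|T_k\|_{\rm F}^2+\kappa^{-1}\|\mathcal B_kH_k\|_2^2+\epsilon p/K.\tag{11}$$

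Let $\mathcal V$ be the $Ms$-dimensional space of matrices whose rows lie in the row space of $X^\circ$. For $S\subset[K]$, let $\mathcal T_S$ consist of the families $(E_k)_{k\in S}$ with $\|E_k\|_{\rm F}=1$ and $E_k=c_kJ_k+D'T_k'$, where
$$0\le c_k\le1,\quad J\in\mathcal V,\quad\|J\|_{\rm F}^2\le2K/\epsilon,\quad\|D'\|_{\rm F}^2\le d,\quad\|T_k'\|_{\rm F}^2\le1+\epsilon.$$
This set is compact and does not depend on $A$, $W$ or $\mathcal B$.

Let $S$ be the set where (5) fails. By (11), the matrices $E_k=H_k/\|H_k\|_{\rm F}$ form a member of $\mathcal T_S$. Indeed, take $D'=D^{1/2}$ and $J=\sqrt{2K/(\epsilon p)}\,H^0$, or $J=0$ if $p=0$. Moreover, (11) gives
$$\sum_{k\in S}\|\mathcal B_kE_k\|_2\le|S|\sqrt{2\kappa}=|S|\epsilon\sqrt L.\tag{12}$$

We now bound this sum from below for a fixed $S$. Let $u_k\in\mathbb R^{L_0}$ be unit vectors, and let $g_k,G_k$ be independent standard Gaussian vectors and matrices. Compare the processes
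$$\sum_{k\in S}\langle u_k,\mathcal B_kE_k\rangle\qquad\text{and}\qquad\sum_{k\in S}\big(\langle g_k,u_k\rangle-\langle G_k,E_k\rangle\big).$$
The mean squared increments of the second exceed those of the first by
$$2\sum_k(1-\langle u_k,u_k'\rangle)(1-\langle E_k,E_k'\rangle).$$
So (G3) gives
$$\mathbb E\min_{\mathcal T_S}\sum_{k\in S}\|\mathcal B_kE_k\|_2\ge|S|(\sqrt{L_0}-1)-\mathbb E\max_{\mathcal T_S}\sum_{k\in S}\langle G_k,E_k\rangle.$$

The matrix with blocks $D'T_k'$ has nuclear norm at most $\sqrt{(1+\epsilon)d|S|}$. By (G2), it contributes at most
$$\sqrt{(1+\epsilon)d|S|}\,\big(\sqrt M+\sqrt{N|S|}\big)$$
to the last expectation. The contribution of $c_kJ_k$ is maximized with all $c_k\in\{0,1\}$. For fixed $(c_k)$ it is at most $\sqrt{2K/\epsilon}$ times the norm of the projection of $(c_kG_k)$ onto $\mathcal V$. By (G1), its expected maximum is at most $\sqrt{2K/\epsilon}\,(\sqrt{Ms}+\sqrt{2K})$.

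The minimum over $\mathcal T_S$ is $\sqrt{|S|}$-Lipschitz in $\mathcal B$. Apply (G1) and a union bound over the $2^K$ sets $S$. With probability at least $1-\zeta/10$, every $S$ satisfies
$$\min_{\mathcal T_S}\sum_{k\in S}\|\mathcal B_kE_k\|_2\ge|S|\big(\sqrt{L_0}-\sqrt{(1+\epsilon)dN}\big)-C_1\big(K+\sqrt{KMs}\big),$$
where $C_1$ depends only on $\epsilon$ and $\zeta$.

We have $L_0\ge(1-3\epsilon)L$ and $(1+\epsilon)dN\le(1-9\epsilon)L$, so the coefficient of $|S|$ is at least $3\epsilon\sqrt L$. Comparison with (12) yields
$$\frac{|S|}K\le\frac{C_1}{2\epsilon}\Big(\frac1{\sqrt L}+\sqrt{\frac{Ms}{KL}}\Big).$$
Since $s\le r\wedge(L/N)$, this is at most $\delta/8$ when the constant in (4) is large enough. ∎

### D. Proof of Lemma 4

Condition on a pilot satisfying Lemma 3. Then $z_k^{(i)}\sim\mathcal N(0,v_kI_m)$. Write $\|z_k^{(i)}\|_2^2=mv_k\chi_k^{(i)}$ with independent $\chi_k^{(i)}\sim\chi_m^2/m$.

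*Threshold and weights.* By Markov's inequality, with probability at least $1-\zeta/10$, at most $\delta K/4$ of the $\chi_k^{(1)}$ exceed $40/(\delta\zeta)$. Lemma 3 then gives $t/m\lesssim\bar\nu$.

If $\|z_k^{(1)}\|_2^2\le mt_0$, then
$$\omega_k+\omega_k'\le\frac{\epsilon\delta\zeta}{240}\cdot\frac{\chi_k^{(2)}+\chi_k^{(3)}}{\chi_k^{(1)}}.$$
The last ratio has mean $2m/(m-2)\le6$. So with probability at least $1-\zeta/10$, we have $\omega_k+\omega_k'\le\epsilon/2$ outside a set of at most $\delta K$ blocks. Since $\psi_k^2\le\alpha_k\le1$, we have $\alpha_k\alpha_k'\ge1-\epsilon$ outside that set.

Let $D,D'$ be the $n\times n$ diagonal matrices with blocks $\alpha_kI_N$ and $\alpha_k'I_N$. Let $X=\sqrt n\,U\Lambda^{1/2}V^*$ be the reduced singular value decomposition. The spread condition gives
$$(1-2\epsilon)I\preceq\Gamma:=V^*DD'V\preceq I.$$

*Noise.* Condition also on the first batch, and put $\Xi=\widetilde X-XD$ and $E_k=X_k-\widehat X_k$. If $v_k=0$, then $\Xi_k=0$. Otherwise abbreviate $z=z_k^{(2)}$ and $\chi=\chi_k^{(2)}$.

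The $l$th sensing matrix of the second batch equals $z_lE_k/v_k$ plus a centered Gaussian matrix. These remainders are independent of $z$ and of each other, and their common covariance is at most the identity. Hence
$$\Xi_k=\beta_kE_k+\frac{\psi_k\|z\|_2}m\,G_k,\qquad\beta_k=\psi_k\chi-\alpha_k,$$
where $G_k$ is a Gaussian matrix of the same kind, independent of $z$.

The divergence of $z\mapsto\psi_kz$ is $m\alpha_k$, so Stein's formula gives $\mathbb E\beta_k=0$. We also have $|\beta_k|\le\psi_k(|\chi-1|+2/m)$ and $\psi_k^2\le1/(4\omega_k)=t/(4v_k\chi)$. Therefore
$$v_k\,\mathbb E\beta_k^2\le\frac t2\,\mathbb E\frac{(\chi-1)^2+4/m^2}{\chi}\le\frac{5t}m,\qquad\frac{\psi_k^2\|z\|_2^2}{m^2}\le\frac t{4m}.$$

Let $W$ be a fixed matrix with $n$ rows. The $\beta_k$ are independent and centered, so their contribution to $\Xi W$ has mean squared Frobenius norm at most $(5t/m)\|W\|_{\rm F}^2$. Applying (G2) conditionally to the Gaussian part gives
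$$\mathbb E\|\Xi W\|^2\lesssim\bar\nu\,\big(M\|W\|^2+\|W\|_{\rm F}^2\big).\tag{13}$$
The same holds for $\Xi'=\widetilde X'-XD'$, and $(\Xi,D)$ is independent of $(\Xi',D')$.

*Decomposition.* Put
$$F_0=\frac{(\Xi D'+\Xi'D)V}{2\sqrt n},\qquad\Delta_0=\frac{\Xi\Xi'^*+\Xi'\Xi^*}{2n}.$$
Using (13) with $W=D'V$, and its primed version with $W=DV$, gives $\mathbb E\|F_0\|^2\lesssim a^2$. Using it with $W=\Xi'^*$, and then its primed version with $W=I_n$, gives
$$\mathbb E\|\Delta_0\|^2\lesssim\bar\nu^2M(M+n)/n^2\le b^2.$$
Markov's inequality bounds each norm outside an event of probability $\zeta/10$. Finally, expanding $\widehat S$ shows that the lemma holds with
$$Y_0=U\Lambda^{1/2}\Gamma^{1/2},\qquad F=F_0\Gamma^{-1/2},\qquad\Delta=\Delta_0-FF^*.\qquad∎$$

### E. Fisher information

Let $\sigma>0$, and let $G_0,\dots,G_r$ be independent $L\times N$ standard Gaussian matrices. Put
$$R=\Big(\sigma^2I+\sum_{j=1}^r\lambda_jG_jG_j^*\Big)^{-1},\qquad\tau=\operatorname{tr}R.$$
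In the Gaussian model, the sketch of one block is $\mathcal N(0,R^{-1})$ given its sensing matrices. Here the rows of $G_j$ are $u_j^*B_{l,k}$, where $u_j$ is the $j$th eigenvector of $\Sigma$.

Rotating $u_j$ toward a unit null vector of $\Sigma$ changes $R^{-1}$ at the rate $\dot C=\lambda_j(G_0G_j^*+G_jG_0^*)$. Averaging over $G_0$ shows that the Fisher information for this rotation is
$$\mathcal I_j=\tfrac12\mathbb E\operatorname{tr}(R\dot CR\dot C)=\lambda_j^2\,\mathbb E\operatorname{tr}\big(G_j^*(\tau R+R^2)G_j\big).$$

**Lemma 5.** *We have $(\mathbb E\tau^2)^{1/2}\le1/\nu(L+3)$. Moreover, for every integer $h\ge1$,*
$$\frac{K\mathcal I_j}M\le\frac{1+3/h}{\rho_j(\nu(L+h+3))}.$$

*Proof.* Let $\mathcal D(x)=\sigma^2x+N\sum_j\lambda_jx/(1+\lambda_jx)$, so that $\mathcal D(1/\nu(x))=x$. Let $g$ run over the $rN$ columns of $G_1,\dots,G_r$, and let $\lambda$ be the eigenvalue attached to $g$. Then
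$$L=\sigma^2\tau+\sum_g\lambda\,g^*Rg.\tag{14}$$
Differentiation gives $\nabla_g\tau=-2\lambda R^2g$ and $\operatorname{div}_g(Rg)=\tau-\lambda\tau g^*Rg-\lambda g^*R^2g$. Apply Stein's formula to the field $f(\tau)Rg$, where $f(\tau)=\tau^i/(1+\lambda\tau)$ and $i\in\{1,2\}$. This gives
$$\mathbb E[\tau^ig^*Rg]=\mathbb E\frac{\tau^{i+1}}{1+\lambda\tau}-\lambda\,\mathbb E\big[f(\tau)g^*R^2g+2f'(\tau)g^*R^3g\big].\tag{15}$$

For $i=2$ we have $\lambda f\le\tau$ and $\lambda f'\le1$. Multiply (14) by $\tau^2$, take expectations, and use (15) together with $\sum_g\lambda gg^*\preceq R^{-1}$. We obtain
$$\mathbb E[\tau^2\mathcal D(\tau)]\le L\,\mathbb E\tau^2+\mathbb E[\tau^2+2\operatorname{tr}R^2]\le(L+3)\,\mathbb E\tau^2.$$
The function $x^{3/2}/(1+\lambda\sqrt x)$ is convex, and hence so is $x\mathcal D(\sqrt x)$. Jensen's inequality gives $\mathcal D((\mathbb E\tau^2)^{1/2})\le L+3$, which is the first claim.

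Now fix a column $g$ of $G_j$. Put $\Phi(L)=\mathbb E[\tau g^*Rg]$ and $\Psi(L)=\mathbb E[g^*R^2g]$, so that $\mathcal I_j=N\lambda_j^2(\Phi+\Psi)$. For $i=1$ the subtracted term in (15) is nonnegative. Since $x/(1+\lambda\sqrt x)$ is increasing and concave,
$$\Phi(L)\le\mathbb E\frac{\tau^2}{1+\lambda_j\tau}\le\frac1{\nu(L+3)\,(\nu(L+3)+\lambda_j)}.\tag{16}$$

It remains to control $\Psi$. Discard the component of the sketch along an independent standard Gaussian vector $\xi$. This produces the model with $L-1$ measurements and replaces $R$ by $R-R\xi\xi^*R/(\xi^*R\xi)$. For $x=Rg$, the Cauchy–Schwarz inequality gives
$$\mathbb E_\xi\frac{(x^*\xi)^2}{\xi^*R\xi}\ge\frac{\|x\|_2^4}{\tau\|x\|_2^2+2x^*Rx}\ge\frac{\|x\|_2^2}{3\tau}.$$
The trace does not increase under this replacement, so $\Phi(L-1)\le\Phi(L)-\Psi(L)/3$.

Hence $\Phi$ is increasing, and some $L'\in\{L+1,\dots,L+h\}$ has $\Psi(L')\le3\Phi(L+h)/h$. Fisher information does not decrease when measurements are added. Therefore
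$$(\Phi+\Psi)(L)\le(\Phi+\Psi)(L')\le(1+3/h)\,\Phi(L+h),$$
and (16) completes the proof. ∎

### F. Proof of Theorem 2

*(a)* First let $\sigma>0$. Draw $[u_1\ \cdots\ u_M]$ from the Haar measure on the orthogonal group, and set $\Sigma=\sum_{j\le r}\lambda_ju_ju_j^*$. Fix $j\le r$ and $z>0$. For the projector $\widehat P$ of an arbitrary estimator, define
$$\ell_j=\|\widehat P^\perp u_j\|_2^2,\qquad\phi=(1+\ell_j/z)^{-1/2},\qquad f_i=u_i^*\widehat Pu_j\quad(i>r).$$

Let $\partial_i$ differentiate along the rotation of $u_j$ toward $u_i$, with the data held fixed. Then
$$\partial_i\ell_j=-2f_i,\qquad\partial_if_i=u_i^*\widehat Pu_i-(1-\ell_j).$$
The corresponding score $S_i$ satisfies $\mathbb ES_i^2=K\mathcal I_j$. By invariance of the Haar measure, integration by parts gives
$$\mathbb E[\phi f_iS_i]=-\mathbb E\,\partial_i(\phi f_i)=\mathbb E\big[\phi\,(1-\ell_j-u_i^*\widehat Pu_i)+2\phi'f_i^2\big],$$
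where $\phi'$ is the derivative in $\ell_j$.

Sum over $i>r$, and use the bounds
$$\sum_if_i^2\le\ell_j,\quad\sum_iu_i^*\widehat Pu_i\le r,\quad2|\phi'|\ell_j\le\phi,\quad\phi\ell_j\le\sqrt z,\quad\phi^2\ell_j\le\ell_j\wedge z.$$
The right side is then at least $(M-2r-1)\mathbb E\phi-M\sqrt z$. By Cauchy–Schwarz, the left side is at most $(MK\mathcal I_j\,\mathbb E[\ell_j\wedge z])^{1/2}$. Lemma 5 yields
$$\Big(1-\frac{2r+1}M\Big)\mathbb E\phi\le\sqrt z+\sqrt{\frac{(1+3/h)\,\mathbb E[\ell_j\wedge z]}{\rho_j(\nu(L+h+3))}}.\tag{17}$$

This inequality extends to $\sigma=0$. If $\nu(L+h+3)=0$, there is nothing to prove. Otherwise $rN>L$, so the covariance of each sketch is almost surely invertible. The law of the data then converges in total variation as $\sigma\downarrow0$.

Take $h=1$ and $z=z_j=c_0(1\wedge\rho_j(\nu(L+4)))$. Since $r\le M/4$, inequality (17) gives
$$\mathbb P(\ell_j\le z_j)\le\sqrt2\,\mathbb E\phi\le12\sqrt{2c_0}\le1/6$$
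for a small numerical $c_0$. By Markov's inequality, $\sum_j\ell_j\ge\frac12\sum_jz_j$ with probability at least $2/3$. Finally, $\sin^2\theta_r\ge\ell_r$ and $\sum_j\sin^2\theta_j=\sum_j\ell_j$. Both bounds thus hold together with probability at least $1/2$ under the prior, and hence for some $\Sigma$.

*(b)* Take $\Sigma=G\Lambda G^*/M$, where $\Lambda=\operatorname{diag}(\lambda_j)$ and $G$ is an $M\times r$ standard Gaussian matrix. Reveal the noise and the Gaussian coefficients of the columns of $X$. Given all these data, $G$ is standard Gaussian on an affine space of codimension at most $KL$.

The direction space of this affine space meets $\{H:\widehat PH=0\}$ in dimension at least $r(M-r)-KL\ge rM/2$. So $\|\widehat P^\perp G\|_{\rm F}^2$ stochastically dominates a $\chi^2$ variable with that many degrees of freedom. Since $M\ge1/c$, it exceeds $rM/4$ with probability at least $0.9$. With probability at least $0.9$, the eigenvalues of $G^*G/M$ lie in $[1/2,2]$. On both events, $\Sigma$ has the required eigenvalues and $\sin^2\theta_r\ge1/8$.

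*Arbitrary sketches.* Let $N=1$. We may assume $L\le M$, since otherwise $\nu(L+4)=0$. Removing the noise and enlarging each sketch to an $L\times M$ matrix $O_k$ with orthonormal rows only adds information. Multiplying $O_k$ on the left by the square root of an independent Wishart matrix with $M$ degrees of freedom loses none. In the Haar basis $(u_i)$, each resulting sketching matrix is marginally standard Gaussian. The proof of (a) used only these marginal laws, so it applies unchanged. ∎

### G. Proof of Theorem 3

*Lower bound.* We may assume $\nu_->0$. Apply (17) with $h=\lfloor\epsilon L\rfloor-3$ and $z=z_j=16\rho_j(\nu_-)/\epsilon$. Note that $\phi\ge1-(\ell_j\wedge z_j)/z_j$. So either $\mathbb E[\ell_j\wedge z_j]\ge\rho_j(\nu_-)$, or $\mathbb E\phi\ge1-\epsilon/16$. In both cases, for small $c$,
$$\mathbb E[\ell_j\wedge z_j]\ge(1-\epsilon/2)\rho_j(\nu_-).$$
For each $\Sigma$, removing an event of probability $\epsilon^2/32$ lowers the expectation of $\ell_j\wedge z_j$ by at most $\epsilon\rho_j(\nu_-)/2$. Summing over $j$ and averaging over the prior proves the lower bound.

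*The estimator.* Run the estimator of Theorem 1 twice on the first $\lceil\epsilon K/4\rceil$ blocks. Set its parameter $\epsilon$ to $\epsilon/100$ in the first run and to a smaller number $\epsilon_2$ in the second. In both runs take $\delta$ from Appendix A and $\zeta=\epsilon^2/200$.

The first run gives an orthonormal basis $\widehat U=[\hat u_1\ \cdots\ \hat u_r]$ with projector $\widehat P$. The second gives a matrix $\widehat S_2$. Rotate the basis so that
$$\widehat\Omega=\widehat U^*\widehat S_2\widehat U=\operatorname{diag}(\hat\lambda_j),\qquad\hat\lambda_1\ge\dots\ge\hat\lambda_r.$$
If $\hat\lambda_r\le0$, return the range of $\widehat U$. Otherwise let $\hat\nu$ solve (2) with eigenvalues $\hat\lambda_j$ and $x=(1-\epsilon)L$. Rescale the data so that $\hat\nu=1$.

For each remaining block, dropping the index $k$, let $G_j\in\mathbb R^{L\times N}$ have rows $\hat u_j^*B_l$ and put
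$$R=\Big((\sigma^2+\epsilon L)I+\sum_j\hat\lambda_jG_jG_j^*\Big)^{-1},\qquad T_j=\sum_l(Ry)_l\,\widehat P^\perp B_l\,G_j^*Ry.$$
Let the $j$th column of $\widehat\Theta$ be the average of $(1+\hat\lambda_j)T_j/(N\hat\lambda_j)$ over these blocks. Return the range of $\widehat U+\widehat\Theta$.

Below, $\rho_j=\rho_j(\nu_+)$, and constants in $O(\cdot)$ depend only on $\epsilon$. The symbol $o(1)$ denotes a quantity that can be made uniformly as small as desired by choosing first $\epsilon_2$ and then $c$.

*Accuracy of the initial estimates.* The hypotheses imply $K\ge r/c$. So with probability at least $1-\epsilon^2/32$, the conclusions of Appendix A and Lemma 4 hold for both runs. We condition on the first group of blocks and assume that this event occurs.

The first run has $\sin\theta_r=o(1)$. Hence the range of $\Sigma$ is the range of $\widehat U+\Theta$ for a unique $\Theta$ with $\widehat P\Theta=0$. The loss of the final estimate is at most $\|\widehat\Theta-\Theta\|_{\rm F}^2$.

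The matrix $\Omega=\widehat U^*\Sigma\widehat U$ has eigenvalues $(1+o(1))\lambda_j$. Conjugating the decomposition of $\widehat S_2$ in Lemma 4 by $\Omega^{-1/2}\widehat U^*$ gives
$$\|\Omega^{-1/2}\widehat\Omega\,\Omega^{-1/2}-I\|=o(1).\tag{18}$$
Thus $\hat\lambda_j=(1+o(1))\lambda_j$. The solution of (2) is monotone and homogeneous in $(\sigma^2,\lambda_1,\dots,\lambda_r)$, so $\nu_+=1+o(1)$.

In the notation of Lemma 4 for the first run,
$$\Theta\Omega\Theta^*=\widehat P^\perp\Sigma\widehat P^\perp\preceq2\widehat P^\perp Y_0Y_0^*\widehat P^\perp,\qquad\widehat P^\perp Y_0=-\widehat P^\perp F+\widehat P^\perp YY^*(Y^\dagger)^*.$$
By (9) and (10), $\Theta\Omega^{1/2}$ is therefore a sum of two matrices. One has norm $O(a)$, and the singular values of the other are $O(b/\sqrt{\lambda_j})$, $j\in[r]$. Hölder's inequality for Schatten norms gives, for every $W$ with $\|W\|\le1$,
$$\|\Theta\Omega^{1/2}W\widehat\Omega^{-1/2}\|_{\rm F}^2=O\Big(\sum_j\rho_j\Big).\tag{19}$$
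The same decomposition gives
$$N\|\Theta\Omega^{1/2}\|_{\rm F}^2=O\Big(N\sum_j\lambda_j\rho_j\Big)=o(L).\tag{20}$$
For the last equality, the terms with $\lambda_j\ge\nu_+$ contribute at most $2rM\nu_+/K$. By (2), the others contribute at most $2\rho_rL\nu_+$.

*The resolvent.* We have $\|R\|\le1/(\epsilon L)$ and $\tau=\operatorname{tr}R\le1/\epsilon$. Define $\mathcal D$ as in Appendix E, with noise variance $\sigma^2+\epsilon L$ and eigenvalues $\hat\lambda_j$. Then $\mathcal D(1)=L$ and $\mathcal D'\ge\epsilon L$. So Lemma 5 gives $\mathbb E\tau^2\le1+o(1)$.

For a column $g$ of $G_j$, let $R_g$ be the resolvent with that column removed, and put $t_g=g^*R_gg$. Then
$$g^*Rg=\frac{t_g}{1+\hat\lambda_jt_g},\qquad0\le\operatorname{tr}R_g-\tau\le\frac1{\epsilon L},\qquad\mathbb E(t_g-\operatorname{tr}R_g)^2\le\frac2{\epsilon^2L}.$$
Jensen's inequality in (14) gives $L\le\mathcal D(\mathbb E\tau+1/(\epsilon L))$, so $\mathbb E\tau\ge1-o(1)$. It follows that $\tau$ and $t_g$ equal $1+o(1)$ in $L^2$. Put $\tau_j=\operatorname{tr}(G_j^*RG_j)$. Since $|(1+\hat\lambda_j)g^*Rg-1|\le|t_g-1|$, we obtain
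$$\tau=1+o(1),\qquad\frac{1+\hat\lambda_j}N\,\tau_j=1+o(1)\qquad\text{in }L^2.\tag{21}$$

*Bias.* The columns of $V=\widehat U^*X_k$ are independent $\mathcal N(0,\Omega)$ vectors, and $E:=\widehat P^\perp X_k=\Theta V$. Let $v_i^*$ be the $i$th row of $V$. Stein's formula in the variables $\widehat P^\perp B_l$ gives
$$\mathbb E[T_j\mid V,G_1,\dots,G_r]=\Theta V\,G_j^*(\tau R+R^2)\sum_iG_iv_i.$$
Average over $V$ and then over the $G_i$. The terms with $i\ne j$ vanish by the symmetry $G_i\mapsto-G_i$. Therefore
$$\mathbb ET_j=\mathbb E\operatorname{tr}\big(G_j^*(\tau R+R^2)G_j\big)\,\Theta\Omega e_j,$$
where $e_j$ is the $j$th coordinate vector.

By (21), $\mathbb E\widehat\Theta=\Theta\Omega\widehat\Omega^{-1}D$ for a diagonal $D$ with $\|D-I\|=o(1)$. Hence
$$\mathbb E\widehat\Theta-\Theta=\Theta\Omega^{1/2}\big[\Omega^{1/2}\widehat\Omega^{-1/2}D-\Omega^{-1/2}\widehat\Omega^{1/2}\big]\widehat\Omega^{-1/2}.$$
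The bracket has norm $o(1)$ by (18). So (19) bounds the squared bias by $o(\sum_j\rho_j)$.

*Variance.* Write $y=y_0+\|E\|_{\rm F}\,\xi$, where $y_0=\sum_iG_iv_i+w$ and $\xi_l$ is the component of $\widehat P^\perp B_l$ along $E$ (any direction if $E=0$). The vector $\xi$ is standard Gaussian and independent of $V$, $w$ and the $G_i$. Averaging over the other components of $\widehat P^\perp B_l$ gives
$$\mathbb E\|T_j\|_2^2\le\mathbb E\Big[\big(M\|Ry\|_2^2+(\xi^*Ry)^2\big)\|G_j^*Ry\|_2^2\Big].\tag{22}$$

Condition on the $G_i$. By (18), $Ry_0$ is centered Gaussian with covariance at most $(1+o(1))R$. The Gaussian fourth-moment formula then gives
$$\mathbb E\big[\|Ry_0\|_2^2\,\|G_j^*Ry_0\|_2^2\big]\le(1+o(1))(\tau+2\|R\|)\,\tau_j.$$
By (20), $\|E\|_{\rm F}$ has $L^4$ norm $o(\sqrt L)$. Using $\|R\|\le1/(\epsilon L)$ and $L\le M$, we obtain the following bounds in the conditional $L^4$ norm:
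$$\|Ry_0\|_2=O(1),\qquad\|G_j^*Ry_0\|_2=O(\sqrt{\tau_j}),\qquad\xi^*Ry=o(\sqrt M),$$
$$\|R(y-y_0)\|_2=o(1),\qquad\|G_j^*R(y-y_0)\|_2=o(\sqrt{\tau_j}).$$
By the inequalities of Hölder and Minkowski, the right side of (22) is at most $M\,\mathbb E[(\tau+o(1))\tau_j]$. By (21), this equals $(1+o(1))MN/(1+\hat\lambda_j)$.

There are $(1-\epsilon/4-o(1))K$ remaining blocks, and they are independent. Adding the variance and the squared bias gives
$$\mathbb E\|\widehat\Theta-\Theta\|_{\rm F}^2\le\frac{1+o(1)}{1-\epsilon/4}\sum_j\frac{M(1+\hat\lambda_j)}{NK\hat\lambda_j^2}\le(1+\epsilon)\sum_j\rho_j(\nu_+).\qquad∎$$
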